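\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\HD{{\rm HD}}
\def\st{{\rm st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stringy invariants depend on the resolution]
{Stringy invariants beyond the log terminal case depend on the resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev's formula for the stringy $E$-function makes sense on any log
resolution whose log discrepancies are all nonzero. We show that its value can
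depend on the choice of such a resolution, which answers a question of Veys in
the negative. Our examples are projective eightfolds with one singular point and
Cartier canonical divisor, and the number of distinct values can be arbitrarily
large. The resolutions differ by flips built from the $3\times3$ determinant,
and we compare them through the motive of a punctured neighborhood of the
exceptional divisor.
\end{abstract}

\maketitle

\section{Introduction}

Stringy invariants were introduced by Batyrev \cite{Ba1,Ba2} as substitutes for
the Hodge numbers and the Euler characteristic of a singular variety. They are
sums over the strata of a log resolution, weighted by the log discrepancies
$a_i$ of the exceptional components. For log terminal singularities, i.e., when
all $a_i$ are positive, these sums are motivic integrals and do not depend on
the resolution.

The sums themselves only require $a_i\neq0$. Veys asked whether they remain
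independent of the resolution under this weaker assumption
\cite[Section 8, Question I]{V3}. A positive answer would define stringy
invariants, by Batyrev's own formula, for every variety having such a
resolution. The same issue arises for the singular elliptic genus of Borisov and
Libgober \cite{BL}. Motivic integration does not apply, since the integrals
diverge. The weak factorization theorem \cite{AKMW} does not apply directly
either, since a chain of blow-ups joining two resolutions may pass through a
divisor of log discrepancy zero.

The answer is positive for surfaces (cf.\ \cite{V2}) and whenever one resolution
dominates the other (see Remark \ref{dom}). In higher dimensions, Veys \cite{V1}
avoided the problem by working with resolutions which dominate a relative
minimal or log canonical model. The closest result to ours is his discovery
\cite{V4} that the analogous sums attached to multi-valued differential forms,
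the motivic principal value integrals (see also \cite{BSZ}), are not birational
invariants of rational surfaces. Those examples do not come from two resolutions
of one singularity, and to our knowledge the question has remained open.

In this paper, we show that the answer is negative. Our main result, Theorem
\ref{main}, provides normal projective eightfolds, with one singular point and
Cartier canonical divisor, on which Batyrev's formula takes arbitrarily many
values. The log discrepancies are $-2,-2,1$ on each of the resolutions used, and
two of these resolutions are projective. Examples in all higher dimensions
follow. We do not settle the question in dimensions $3$ to $7$.

One computation below draws on the motivic infinite cyclic covers of Gonz\'alez
Villa, Libgober and Maxim \cite{GLM}. These authors assign a motive to a cover of
the punctured neighborhood of a normal crossing divisor by inclusion-exclusion
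over the strata, and prove its invariance by weak factorization. Their class has
no denominators, and it survives blow-ups whose exceptional divisor has weight
zero. In Section \ref{s2} we apply this idea to the punctured neighborhood
itself. The resulting identity holds across divisors of log discrepancy zero. For
suitable pairs of resolutions, it reduces the difference of the stringy invariants
to the change in the double locus of the exceptional divisor (Proposition
\ref{double}).

In Section \ref{s3} we describe a flip which changes the double locus, and in
Section \ref{s4} we place it inside a resolution of an isolated singularity.
Finally, in Section \ref{s5} we identify the jump of the stringy Euler number
with a residue of a topological zeta function.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stringy invariants and punctured neighborhoods}\label{s2}

All varieties are defined over $\CC$. We write $\LL\in K_0({\rm Var}_\CC)$ for
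the class of the affine line, and
$\HD:K_0({\rm Var}_\CC)\to{\mathbb Z}[u,v]$ for the Hodge--Deligne polynomial.
We set $w=uv=\HD(\LL)$. For a simple normal crossing divisor
$E=\sum_{i\in J}E_i$ on a smooth variety $Z$ and for $I\subseteq J$, let
$E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. In
particular $E^\circ_\emptyset=Z\setminus E$. The sums below are unchanged if
disjoint components with the same weight are grouped together, so we allow the
smooth divisors $E_i$ to be disconnected.

Let $X$ be a normal variety with $K_X$ $\QQ$-Cartier. A {\it log resolution} of
$X$ is a proper birational morphism $\pi:Z\to X$, with $Z$ smooth, whose
exceptional locus is a simple normal crossing divisor $E=\sum_{i\in J}E_i$. Its
{\it log discrepancies} $a_i$ are defined by
$$K_Z=\pi^*K_X+\sum_{i\in J}(a_i-1)E_i .$$

\begin{dfn}\label{defst}
We call $\pi$ {\it admissible} if $a_i\ne0$ for all $i\in J$. In this case we set
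$$E_\st(Z)=\sum_{I\subseteq J}\HD(E_I^\circ)\prod_{i\in I}\frac{w-1}{w^{a_i}-1},
\qquad
e_\st(Z)=\sum_{I\subseteq J}\chi(E_I^\circ)\prod_{i\in I}\frac1{a_i}.$$
Thus $e_\st(Z)$ is the limit of $E_\st(Z)$ as $u,v\to1$.
\end{dfn}

\begin{question}[{\cite[Section 8]{V3}}]\label{Q}
Suppose that $X$ has an admissible log resolution $Z$. Are $E_\st(Z)$ and
$e_\st(Z)$ independent of the choice of such a resolution?
\end{question}

\begin{remark}\label{dom}
If $Z'\to Z$ is a morphism of admissible log resolutions of $X$, then
$E_\st(Z')=E_\st(Z)$. This follows from a known perturbation argument (compare
\cite{BL,V1}). Replace the $a_i$ by positive integers $b_i$, and use on $Z'$ the
log discrepancies of the pair $(Z,\sum(1-b_i)E_i)$. These are affine functions of
the $b_i$ with integer coefficients. The two sums then agree by \cite{Ba2}. Hence
they agree as rational functions of the variables $w^{b_i}$, and we may
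specialize to $b_i=a_i$. In particular, the existence of a minimal log
resolution gives a positive answer to Question \ref{Q} for surfaces.
\end{remark}

Over the stratum $E_I^\circ$, a punctured neighborhood of $E$ is a
$(\CC^*)^{|I|}$-bundle. Following the pattern of \cite{GLM}, we make the
following definition.

\begin{dfn}
The {\it motive of the punctured neighborhood} of $E$ in $Z$ is
$$T(Z,E)=\sum_{\emptyset\ne I\subseteq J}(-1)^{|I|-1}[E_I^\circ](\LL-1)^{|I|}
\in K_0({\rm Var}_\CC).$$
\end{dfn}

The next statement is not new. Its proof is the computation of
\cite[Section 3]{GLM} with the covers omitted, and after inverting $\LL$ it also
follows from Bittner's duality \cite{Bi}.

\begin{prop}\label{link}
Let $E\subset Z$ and $E'\subset Z'$ be simple normal crossing divisors on smooth
complete varieties. If $Z\setminus E\cong Z'\setminus E'$, then
$T(Z,E)=T(Z',E')$.
\end{prop}

\begin{proof}
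By weak factorization \cite[Theorem 0.3.1]{AKMW}, we may assume that $Z'$ is the
blow-up of $Z$ along a smooth irreducible center $C\subset E$ having normal
crossings with $E$. Let $c$ be the codimension of $C$, let $K$ index the
components containing $C$, and put $k=|K|$. Then $1\le k\le c$.

Fix $I\supseteq K$. Over $C\cap E_I^\circ$ the exceptional divisor is a
$\PP^{c-1}$-bundle. The proper transforms of the $E_i$ with $i\in K$ cut out $k$
independent hyperplanes in each fiber, and this configuration is Zariski locally
trivial. Those with $i\in I\setminus K$ contain the fibers. For $G\subseteq K$,
let $L_G$ be the part of a fiber lying on exactly the hyperplanes indexed by $G$.
Its points lie on $1+|G|+|I|-k$ components of $E'$, and
$$[L_G]=\LL^{c-k}(\LL-1)^{k-|G|-1}\quad(G\ne K),\qquad
(1-\LL)[L_K]=1-\LL^{c-k}.$$
Since $\sum_{G\ne K}(-1)^{|G|+1}=(-1)^k$, we obtain
$$\sum_{G\subseteq K}[L_G](1-\LL)^{|G|+1}
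=\LL^{c-k}(1-\LL)^k+(1-\LL^{c-k})(1-\LL)^k=(1-\LL)^k.$$
Multiplying by $-[C\cap E_I^\circ](1-\LL)^{|I|-k}$ shows that $C\cap E_I^\circ$
and its preimage contribute equally to $T(Z,E)$ and $T(Z',E')$.
\end{proof}

No weights occur in Proposition \ref{link}, so it holds whatever the log
discrepancies along the factorization are. We use it as follows.

\begin{prop}\label{double}
Let $Z,Z'$ be admissible log resolutions of a complete variety $X$, with
exceptional divisors $E,E'$. Assume that there are closed subsets
$\Theta\subset E$ and $\Theta'\subset E'$ such that:
\begin{enumerate}
\item $Z\setminus\Theta$ and $Z'\setminus\Theta'$ are isomorphic over $X$;
\item all exceptional components meeting $\Theta$ or $\Theta'$ have the same log
discrepancy $a$;
\item no point of $\Theta$ or $\Theta'$ lies on three exceptional components.
\end{enumerate}
Let $\Theta_2\subset\Theta$ and $\Theta'_2\subset\Theta'$ be the sets of points
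lying on two exceptional components. Then
\begin{equation}\label{jump}
E_\st(Z')-E_\st(Z)=w^a\left(\frac{w-1}{w^a-1}\right)^2
\bigl(\HD(\Theta_2')-\HD(\Theta_2)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put $\Delta_2=\HD(\Theta_2')-\HD(\Theta_2)$ and
$\Delta_1=\HD(\Theta'\setminus\Theta_2')-\HD(\Theta\setminus\Theta_2)$. The
isomorphism in (1) identifies the exceptional divisors outside $\Theta$ and
$\Theta'$, together with their log discrepancies. It also identifies
$Z\setminus E$ with $Z'\setminus E'$. So Proposition \ref{link} gives
$(w-1)\Delta_1-(w-1)^2\Delta_2=0$, that is, $\Delta_1=(w-1)\Delta_2$. Writing
$\tau=(w-1)/(w^a-1)$, we get
$$E_\st(Z')-E_\st(Z)=\tau\Delta_1+\tau^2\Delta_2=\tau(w-1+\tau)\Delta_2 .$$
Finally, $w-1+\tau=w^a\tau$.
\end{proof}

In this setting, a counterexample to Question \ref{Q} is therefore the same as a
modification which changes the Hodge--Deligne polynomial of the double locus.

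%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A determinantal flip}\label{s3}

Throughout, $Q(z)=z_1z_4-z_2z_3$.

\begin{dfn}\label{nodal}
A divisor $D$ on a smooth variety $V$ is {\it nodal along} a closed subvariety
$R\subset D$ if $D\setminus R$ is smooth and, at each point of $R$, there are
local analytic coordinates $z_1,z_2,\dots$ in which $D=\{Q(z)=0\}$ and
$R=\{z_1=\dots=z_4=0\}$.
\end{dfn}

In this situation let $\beta:\widetilde V\to V$ be the blow-up of $R$, let $E_1$
be the proper transform of $D$, and let $E_2$ be the exceptional divisor. Then
$E_1+E_2$ has simple normal crossings, and the fibers of $E_1\cap E_2\to R$ are
smooth quadric surfaces. Since $K_{\widetilde V}=\beta^*K_V+3E_2$ and
$\beta^*D=E_1+2E_2$, we have
\begin{equation}\label{crepant}
K_{\widetilde V}+3E_1+3E_2=\beta^*(K_V+3D).
\end{equation}
So $E_1$ and $E_2$ both have log discrepancy $-2$ for the pair $(V,3D)$.

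Let $x$ be a $2\times3$ matrix, $y$ a row vector of length $3$, and $t$ a scalar.
Let $(\CC^*)^2$ act by $(x,y,t)\mapsto(\lambda x,\mu y,\lambda\mu t)$, and set
$$W_+=\{x\ne0,\ (y,t)\ne0\}/(\CC^*)^2,\qquad
W_-=\{y\ne0,\ (x,t)\ne0\}/(\CC^*)^2 .$$
These are smooth projective eightfolds: $W_+$ is a $\PP^3$-bundle over $\PP^5$,
and $W_-$ is a $\PP^6$-bundle over $\PP^2$. The formula $[x\otimes y:t]$ maps both
onto the projective cone $W\subset\PP^{18}$ over the Segre variety
$\PP^5\times\PP^2$. The two maps are isomorphisms away from the vertex, and their
fibers over the vertex are
$$P_+=\{y=0\}\cong\PP^5,\qquad P_-=\{x=0\}\cong\PP^2 .$$
Thus $W_-$ and $W_+$ are the two sides of a standard flip.

Let $D_\pm\subset W_\pm$ be the irreducible divisor on which the $3\times3$
matrix $\binom xy$ is singular, and let $R_\pm$ be the locus where this matrix
has rank one. Note that $P_\pm\subset D_\pm$, and that
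\begin{equation}\label{rankone}
R_+\cap P_+\cong\PP^1\times\PP^2,\qquad R_-\cap P_-=P_-\cong\PP^2 .
\end{equation}
Let $A$ denote the pull-back of the hyperplane class of $W$, and let $F$ denote
the pull-back to $W_-$ of the class of a line in $\PP^2$.

\begin{lemma}\label{local}
\begin{enumerate}
\item The divisor $D_\pm$ is nodal along $R_\pm$. After blowing up $R_\pm$, the
double locus $E_1\cap E_2$ is a Zariski locally trivial
$\PP^1\times\PP^1$-bundle over $R_\pm$.
\item On $W_-$ we have $D_-\sim2A-F$ and $K_{W_-}+3D_-\sim-A$.
\item For $k\ge3$, the class $kA-D_-$ is ample and base point free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $\binom xy$ is nowhere zero on $W_\pm$, and the determinant is a
submersion at matrices of rank two. So $D_\pm\setminus R_\pm$ is smooth.

Consider a point of $R_\pm$. If $t\ne0$, choose as pivot a nonzero entry of $x$
(on $W_+$) or of $y$ (on $W_-$). Use the group action to normalize both the pivot
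and $t$ to $1$. If $t=0$, then $x$ and $y$ are nonzero. Since the rank is one,
there are nonzero entries $x_{ij}$ and $y_j$ in the same column. Normalize both
to $1$, and take $x_{ij}$ as pivot.

In either case the remaining variables are coordinates on an open set isomorphic
to $\CC^8$. Gaussian elimination replaces the four entries outside the row and
the column of the pivot by the entries $z_1,\dots,z_4$ of the Schur complement.
This is a polynomial change of coordinates. After it, the determinant is
$\pm Q(z)$ and $R_\pm=\{z=0\}$. Both assertions follow.

(2) The coordinates $y_j$, $t$, $x_{ij}$ are sections of $F$, $A$, $A-F$,
respectively. Hence $D_-\sim2(A-F)+F$ and $-K_{W_-}\sim3F+A+6(A-F)=7A-3F$.

(3) We have $kA-D_-\sim(k-2)A+F$, and the morphism $W_-\to W\times\PP^2$ is
finite.
\end{proof}

\begin{example}\label{direct}
Let $\Theta_\pm$ be the preimage of $P_\pm$ in the blow-up of $W_\pm$ along
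$R_\pm$. We compute directly the contribution of $\Theta_\pm$ to the sum in
Definition \ref{defst}, with $a_1=a_2=-2$. Put
$\tau=(w-1)/(w^{-2}-1)=-w^2/(w+1)$ and $\kappa=1+w+w^2$.

A point of rank two contributes $\tau$. The fiber over a point of rank one is
$\PP^3$, stratified by a smooth quadric. It contributes
$$(w^3-w)\tau+(w+1)^2\tau^2=w^3 .$$
By (\ref{rankone}), $\Theta_-$ contributes $w^3\kappa$. The points of rank two in
$P_+$ have Hodge--Deligne polynomial $(1+w^3)\kappa-(1+w)\kappa=(w^3-w)\kappa$.
So $\Theta_+$ contributes
$$(1+w)\kappa\,w^3+(w^3-w)\kappa\,\tau=2w^3\kappa .$$
The flip therefore doubles the contribution. \hfill$\square$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Resolutions with different stringy invariants}\label{s4}

We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $k\ge3$ and $n=2k+2$. There is a normal projective variety $X$ of dimension
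$8$, with Cartier canonical divisor and exactly one singular point $o$, which has
admissible log resolutions $Z_0,\dots,Z_n$ with the following properties.
\begin{enumerate}
\item Each $Z_j\to X$ is an isomorphism over $X\setminus\{o\}$. Its exceptional
locus consists of three smooth divisors, of log discrepancies $-2,-2,1$.
\item The varieties $Z_0$ and $Z_n$ are projective.
\item For $0\le j\le n$,
$$E_\st(Z_j)=E_\st(Z_0)+j\,(w^3+w^4+w^5),\qquad e_\st(Z_j)=e_\st(Z_0)+3j .$$
\end{enumerate}
\end{theorem}

Taking the product with $\PP^m$ preserves the log discrepancies and multiplies
$e_\st$ by $m+1$. So we obtain the following.

\begin{cor}
In every dimension at least $8$, Question \ref{Q} has a negative answer. This is
so even for the stringy Euler number, for projective varieties with Cartier
canonical divisor, and for projective resolutions.
\end{cor}

To prove the theorem we need to turn $D_\pm$ into an exceptional divisor of log
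discrepancy $-2$, without disturbing the flip. We first pass to a cyclic cover, in
order to adjust the canonical class. We then make the divisor contractible by
blowing up a hypersurface section of it. This last device is standard in the
construction of singularities with prescribed exceptional divisors, cf.\
\cite{Ko}.

\subsection{The cyclic cover}
Let $V_*\to W$ be the $n$-fold cyclic cover branched along a general hypersurface
section $B$ of degree $n$. Since $B$ misses the vertex, the cover is \'etale over
the vertex, whose preimage consists of $n$ points $o_1,\dots,o_n$. Put
$$V_\pm=V_*\times_WW_\pm .$$

By Bertini's theorem, the preimage of $B$ in $W_\pm$ is smooth and transversal to
$R_\pm$ and to $D_\pm\setminus R_\pm$. At a point of $R_\pm$ on the branch locus,
a local equation of $B$ can thus be taken as a fifth coordinate in Definition
\ref{nodal}. It follows that $V_\pm$ is smooth and that the preimage of $D_\pm$ is
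nodal along the preimage of $R_\pm$.

Let $D$ and $R$ be these preimages in $V_-$. The divisor $D$ is connected, since
it covers the irreducible variety $D_-$ and the cover is totally ramified at some
point. We keep the notation $A$ for the pull-back to $V_-$. By Lemma
\ref{local}(2) and the ramification formula,
\begin{equation}\label{KV}
K_{V_-}+3D\sim-A+(n-1)A=2kA .
\end{equation}

Let $H\subset V_*$ be the pull-back of a general hypersurface section of $W$ of
degree $k$. It misses the points $o_i$, so we may also regard it as a divisor on
$V_\pm$. It is smooth and transversal to $R$ and to $D\setminus R$. By Lemma
\ref{local}(3), the class $M=H-D$ is ample and base point free on $V_-$.

\subsection{The singularity}
Let $\sigma:Y\to V_-$ be the blow-up of the complete intersection $C=D\cap H$.
Let $\Phi$ be its exceptional divisor. The proper transforms
$$D'=\sigma^*D-\Phi,\qquad H'=\sigma^*H-\Phi$$
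are disjoint Cartier divisors, and $\sigma$ maps $D'$ isomorphically onto $D$.

Let $\delta$ and $h$ be local equations of $D$ and $H$. Then $Y$ is covered by
charts of the forms $\{h=\eta\delta\}$ and $\{\delta=\xi h\}$. A chart of the
first form is smooth, because $h$ is a coordinate. In a chart of the second form
$D'=\{\xi=0\}$, and the chart is smooth over $V_-\setminus(R\cap H)$. Over a point
of $R\cap H$ it has the local description
\begin{equation}\label{node}
Y=\{Q(z)=\xi h\}\times\CC^3\subset\CC^6\times\CC^3,\qquad D'=\{\xi=0\}.
\end{equation}
So $Y$ is a normal local complete intersection. Its singular locus
$S=\{z=\xi=h=0\}$ is smooth and is contained in $D'$. Since
$K_Y=\sigma^*K_{V_-}+\Phi$, formula (\ref{KV}) gives
\begin{equation}\label{KY}
K_Y+3D'=\sigma^*(K_{V_-}+3D)-2\Phi\sim2H' .
\end{equation}

\begin{lemma}\label{contract}
There is a birational morphism $\phi:Y\to X$ onto a normal projective variety
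which contracts $D'$ to a point $o$ and is an isomorphism elsewhere. The divisor
$K_X$ is Cartier, and $K_Y+3D'=\phi^*K_X$.
\end{lemma}

\begin{proof}
We have $H'\sim\sigma^*M+D'$. Since $M$ is base point free and
$H'\cap D'=\emptyset$, the linear system $|H'|$ is base point free. Let
$\phi:Y\to X$ be the Stein factorization of the morphism it defines.

The connected divisor $D'$ is disjoint from $H'$, so it is contracted to a point
$o$. Let $\Gamma$ be an irreducible curve not contained in $D'$. Both terms in
$$H'\cdot\Gamma=\sigma^*M\cdot\Gamma+D'\cdot\Gamma$$
are nonnegative. The first is positive unless $\Gamma$ is a fiber of $\sigma$, and
in that case the second equals $1$. Hence $\Gamma$ is not contracted. As the
fibers of $\phi$ are connected, $\phi^{-1}(o)=D'$. By Zariski's main theorem,
$\phi$ is an isomorphism outside $D'$.

Finally, $H_X=\phi(H')$ is a Cartier divisor missing $o$, and $H'=\phi^*H_X$. By
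(\ref{KY}) we may take $K_Y=2H'-3D'$. Then $K_X=2H_X$, and
$\phi^*K_X=2H'=K_Y+3D'$.
\end{proof}

Since $S\subset D'$, the variety $X\setminus\{o\}$ is smooth. The point $o$ is
singular, because $D'$ has log discrepancy $-2$ over it.

\subsection{The resolutions}
The center $C$ lies over $V_*\setminus\{o_1,\dots,o_n\}$, so we may regard it as a
closed subscheme of $V_*$. Let $Y_*$ be the blow-up of $V_*$ along $C$. We keep the
notation $o_i$ for the corresponding points of $Y_*$. Then $Y=Y_*\times_WW_-$.
The morphism $Y\to Y_*$ contracts $n$ copies of $P_-$ to the points $o_i$ and is
an isomorphism elsewhere. These copies lie in $D'$, and $Y_*$ is normal. So
$\phi$ factors through $Y_*$.

For $0\le j\le n$, define $Y_j\to Y_*$ to be $Y_*\times_WW_+$ over
$Y_*\setminus\{o_{j+1},\dots,o_n\}$, and $Y_*\times_WW_-$ over
$Y_*\setminus\{o_1,\dots,o_j\}$. On the overlap both are isomorphic to the base,
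so they glue to a proper birational morphism. The varieties $Y_0=Y$ and
$Y_n=Y_*\times_WW_+$ are projective.

Let $\phi_j:Y_j\to X$ be the induced morphism, and let $D_j$ be the proper
transform of $D'$. Because $P_\pm\subset D_\pm$, we have $\phi_j^{-1}(o)=D_j$, and
$\phi_j$ is an isomorphism over $X\setminus\{o\}$. The varieties $Y_j$ and $Y$
are isomorphic in codimension one, so Lemma \ref{contract} gives
\begin{equation}\label{Kj}
K_{Y_j}+3D_j=\phi_j^*K_X .
\end{equation}
Outside $S$, the variety $Y_j$ is smooth and $D_j$ is nodal along its singular
locus $R_j$. Near $S$ the pair $(Y_j,D_j)$ is given by (\ref{node}).

Let $Z_j\to Y_j$ be the blow-up of $S$, followed by the blow-up of the proper
transform of $R_j$. Let $E_1$ be the proper transform of $D_j$ in $Z_j$. Let $E_2$
and $E_3$ be the exceptional divisors over $R_j$ and over $S$, respectively.

\begin{lemma}\label{res}
The morphism $Z_j\to X$ is a log resolution with exceptional divisor
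$E_1+E_2+E_3$ and log discrepancies $a_1=a_2=-2$, $a_3=1$.
\end{lemma}

\begin{proof}
Away from $S$ this follows from (\ref{crepant}) and (\ref{Kj}). Near $S$ we use
(\ref{node}) and suppress the factor $\CC^3$.

The first blow-up is the total space of ${\mathcal O}(-1)$ over the smooth
quadric $\{Q(z)=\xi h\}\subset\PP^5$, and its exceptional divisor is the zero
section. This divisor has coefficient $6-1-2=3$ in the relative canonical
divisor, and $\xi$ vanishes to order $1$ along it. By (\ref{Kj}), its log
discrepancy over $X$ is $1+3-3=1$.

The proper transform of $D_j$ is the preimage of the hyperplane section
$\{\xi=0\}$ of the quadric. This section is singular only at the point
$[z:\xi:h]=[0:0:1]$. In the chart $h=1$, the $z_i$ are coordinates on the quadric
and $\xi=Q(z)$. So the proper transform of $D_j$ is nodal along the fiber over
this point, which is the proper transform of $R_j$. Moreover, the zero section is
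defined by the fiber coordinate, which is independent of the $z_i$.

The second blow-up therefore produces a simple normal crossing divisor. Its center
is not contained in the zero section, so (\ref{crepant}) gives $a_1=a_2=-2$.
Finally, $E_1+E_2+E_3$ is the preimage of $o$, and $Z_j\to X$ is an isomorphism
elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (1) and (2) follow from the construction and Lemma \ref{res}.

For (3), fix $j\ge1$. Let $\Theta\subset Z_{j-1}$ and $\Theta'\subset Z_j$ be the
fibers over $o_j\in Y_*$. Their complements are isomorphic over $X$. Both fibers
lie in $E_1\cup E_2$ and are disjoint from $E_3$. So Proposition \ref{double}
applies, with $a=-2$.

The map $Y_*\to W$ is \'etale at $o_j$. Hence $\Theta$ and $\Theta'$, with their
stratifications, are isomorphic to the varieties $\Theta_-$ and $\Theta_+$ of
Example \ref{direct}. By Lemma \ref{local}(1) and (\ref{rankone}),
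$$\HD(\Theta_2')-\HD(\Theta_2)
=(w+1)^2\bigl(\HD(\PP^1\times\PP^2)-\HD(\PP^2)\bigr)
=(w+1)^2\,w\,(1+w+w^2).$$
For $a=-2$, the first two factors on the right-hand side of (\ref{jump}) have
product $w^2/(w+1)^2$. Therefore
$$E_\st(Z_j)-E_\st(Z_{j-1})=w^3(1+w+w^2).$$
Summing over $j$ gives the first formula in (3), and letting $u,v\to1$ gives the
second.
\end{proof}

Note that Example \ref{direct} yields the same difference without the use of weak
factorization.

\begin{remark}
For the pair $(Y,D')$, the log discrepancies of $E_1,E_2,E_3$ are $0,2,3$.
Moreover, $K_Y+D'=\phi^*K_X-2D'$ is ample over $X$, since $-D'|_{D'}\cong M|_D$.
So $Y$ is the log canonical model of $X$. The stringy invariants of \cite{V1}
therefore take the values computed on $Z_0$. Theorem \ref{main} shows that they
cannot be computed on an arbitrary admissible resolution.
\end{remark}

\begin{remark}
The expression which defines the singular elliptic genus in \cite{BL} also makes
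sense on every admissible log resolution $Z$ of a projective variety. Its
specialization at $q=0$ is $E_\st(Z)$ evaluated at $v=1$, up to a normalization
depending only on the dimension. This is a Riemann--Roch computation on $Z$, in
which the signs of the $a_i$ play no role. Hence this expression also takes
different values on $Z_0$ and $Z_n$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relation with topological zeta functions}\label{s5}

In this last section, we explain why the perturbation argument of Remark
\ref{dom} fails for our flip.

Let $f(x,y)$ be a nonzero polynomial on $\CC^p\times\CC^q$, bihomogeneous of
bidegree $(d_1,d_2)$, with $p,q\ge2$ and $d_1,d_2\ge1$. Let $U_+$ and $U_-$ be the
quotients of $\{x\ne0\}$ and $\{y\ne0\}$ by the action
$(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ of $\CC^*$. They contain
$P_+=\PP^{p-1}$ and $P_-=\PP^{q-1}$, respectively, and $f$ defines a divisor on
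each of them.

Take a log resolution $\pi$ of this divisor. Let $N_i$ and $\nu_i-1$ be the
multiplicities of $E_i$ in the pull-back of the divisor and in the relative
canonical divisor. Set
$$e_\pm(s)=\sum_I\chi\bigl(E_I^\circ\cap\pi^{-1}(P_\pm)\bigr)
\prod_{i\in I}\frac1{\nu_i+sN_i}\in\QQ(s).$$
By \cite{DL}, this rational function does not depend on $\pi$. The same sum, taken
over the origin of $\CC^p\times\CC^q$, is the local topological zeta function
$Z_{f,0}(s)$.

\begin{prop}\label{residue}
We have $e_+(s)=(p+d_1s)Z_{f,0}(s)$ and $e_-(s)=(q+d_2s)Z_{f,0}(s)$.
\end{prop}

\begin{proof}
Let $G\to\PP^{p-1}\times\PP^{q-1}$ be a log resolution of $\{f=0\}$, and let
$r(s)$ be the corresponding sum over all strata of $G$. The total space of the
pull-back of ${\mathcal O}(-1,-1)$ to $G$ is a log resolution of the divisor of
$f$ on both $U_+$ and $U_-$. The preimage of $P_\pm$ is the zero section. Its
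numerical data $(N,\nu)$ are $(d_2,q)$ over $U_+$ and $(d_1,p)$ over $U_-$. Thus
$$e_+(s)=\frac{r(s)}{q+d_2s},\qquad e_-(s)=\frac{r(s)}{p+d_1s}.$$
Similarly, the pull-back of ${\mathcal O}(-1,0)\oplus{\mathcal O}(0,-1)$ resolves
$f$ on $\CC^p\times\CC^q$, and the preimage of the origin is the zero section.
This gives $Z_{f,0}(s)=r(s)/\bigl((p+d_1s)(q+d_2s)\bigr)$.
\end{proof}

Suppose that $d_1\ne d_2$. The flip is crepant for the boundary $-s\{f=0\}$ at
exactly one value $s=s_0$, namely the solution of $p+d_1s=q+d_2s$. There is thus
no room for perturbing the coefficient. By Proposition \ref{residue},
$$e_+(s)-e_-(s)=(d_1-d_2)(s-s_0)\,Z_{f,0}(s).$$
So if $e_\pm$ are regular at $s_0$, the jump is $d_1-d_2$ times the residue of
$Z_{f,0}$ at $s_0$.

\begin{example}
For the determinant we have $(p,q)=(6,3)$ and $(d_1,d_2)=(2,1)$, so $s_0=-3$. The
local topological zeta function of $Q$ is $2/((s+1)(s+2))$, and $e_-(s)$ is
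$\chi(\PP^2)=3$ times this function. Hence
$$Z_{\det,0}(s)=\frac6{(s+1)(s+2)(s+3)} .$$
Its residue at $-3$ equals $3$, in agreement with Theorem \ref{main}. This pole is
absent at all nonzero matrices, and the zero matrix is unstable on both sides of
the flip. For this reason both sides have admissible resolutions, while the
divisor obtained by blowing up $P_+$ or $P_-$ has log discrepancy zero.
\hfill$\square$
\end{example}

\end{document}
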